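\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\mathtt d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\title{Elementary proofs of the characterizations of trace class
representations and Schwartz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note contains short proofs of the two main theorems of a paper by
van Dijk, Neeb, Salmasian and Zellner. The first describes the trace class
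representations of a finite dimensional Lie group in terms of the Nelson
Laplacian and shows that their characters have finite order. We obtain it by
counting eigenvalues with one rescaled bump function, with no need for
a parametrix or the Dixmier--Malliavin Theorem. The second identifies the
Schwartz operators of a smooth unitary representation of a Fr\'echet--Lie group
with the smoothing operators having a smoothing adjoint, and with the smooth
vectors of the two-sided action on bounded operators. Here the Cauchy--Schwarz
inequality replaces interpolation and spectral theory, and no earlier result
on smoothing operators is used.
\end{abstract}

\section*{Introduction}

Consider a continuous unitary representation $(\pi,\cH)$ of a Lie group $G$
with Lie algebra $\g$. A vector $v$ is \emph{smooth} if its orbit map
$g\mapsto\pi(g)v$ is smooth, and then $\dd\pi(x)v$ denotes the derivative of
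this map at $\1$ in the direction $x\in\g$. In this way the enveloping algebra
$U(\g)$ acts on the space $\cH^\infty$ of smooth vectors. A bounded operator
$S$ is \emph{smoothing} if its range lies in $\cH^\infty$. It is a
\emph{Schwartz operator} if each of the forms
\[
 \la S\,\dd\pi(D_2)v,\dd\pi(D_1)w\ra,\qquad D_1,D_2\in U(\g),
\]
in the variables $v,w\in\cH^\infty$ is bounded for the norm of $\cH$.
When $\dim G<\infty$, one says that $\pi$ is \emph{trace class} if
$\pi(f)=\int_G f(g)\pi(g)\,dg$ has finite trace norm for all test functions~$f$.

The paper \cite{DNSZ16} has two main theorems: Theorem~1.3 on trace class
representations and Theorem~2.4 on Schwartz operators. We prove both in full
(Theorems~\ref{thm:trace} and~\ref{thm:schwartz} below), together with the
variant of the second for metrizable groups (Theorem~\ref{thm:metr}).
Each proof rests on one inequality.
\begin{itemize}
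\item Let $\cH_j$ be the spectral subspace on which
$\1-\overline{\dd\pi(\Delta)}\le j^2$, where $\Delta$ is the Nelson Laplacian,
and let $T_j$ be an average of $\pi$ over a ball of radius at most $1/(2j)$.
Then $T_j$ moves the unit vectors of $\cH_j$ by at most $1/2$, so that
\[ \dim\cH_j\le4\|T_j\|_2^2. \]
This does the work of both the Dixmier--Malliavin Theorem \cite{DM78} and
Duflo's parametrix lemma in \cite{DNSZ16}.
\item If $S$ and $S^*$ are smoothing and $a,b\in\dd\pi(U(\g))$ have formal
adjoints $a^\dagger,b^\dagger$, then the repeated squaring argument of Reid and
Lax (\cite{Re51}, \cite{La54}) gives
\[ \|aSb\|^2\le\|a^\dagger aS\|\,\|bb^\dagger S^*\|. \]
This removes the interpolation theorem used in \cite{DNSZ16}, and with it all
questions of selfadjointness and of operator domains.
\end{itemize}
The proof of the second theorem in \cite{DNSZ16} also relies on the
characterization of smoothing operators and the criteria for differentiable
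vectors from \cite{NSZ17}. We do not assume these results. Beyond basic
functional analysis and differential calculus, our only input is the essential
selfadjointness of $\dd\pi(\Delta)$ (\cite{NS59}), which is already implicit in
the statement of the first theorem. Section~\ref{sec:lit} compares the
arguments with earlier ones and records the ideas that are borrowed.

\medskip\noindent
{\bf Notation:} We write $B(\cH)$, $B_1(\cH)$ and $B_2(\cH)$ for the bounded,
trace class and Hilbert--Schmidt operators, with norms $\|\cdot\|$,
$\|\cdot\|_1$ and $\|\cdot\|_2$. Put
$\cA:=\dd\pi(U(\g))\subseteq\End(\cH^\infty)$. As the operators $\dd\pi(x)$ are
skew-symmetric, each $a\in\cA$ has a formal adjoint $a^\dagger\in\cA$, with
$\la av,w\ra=\la v,a^\dagger w\ra$ for $v,w\in\cH^\infty$.

\section{Characterizing trace class representations}

Here $G$ is finite dimensional and $dg$ is a left Haar measure. A basis
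$X_1,\dots,X_n$ identifies $\g$ with $\R^n$, and so provides a euclidean norm
$|x|$ and a Lebesgue measure $dx$. Let $\Delta:=\sum_i X_i^2\in U(\g)$.
By \cite{NS59}, the operator $\dd\pi(\Delta)$ is essentially selfadjoint on
$\cH^\infty$. Thus
\[ L:=\1-\overline{\dd\pi(\Delta)} \]
is selfadjoint, $L\ge\1$, and $\cH^\infty$ is a core for $L$.

\begin{lem}\label{lem:move}
For $x\in\g$ and $v$ in the domain $\cD(L)$,
\[ \|\pi(\exp x)v-v\|\le|x|\,\la Lv,v\ra^{1/2}. \]
\end{lem}

\begin{proof}
If $v\in\cH^\infty$, the curve $t\mapsto\pi(\exp tx)v$ has constant speed
\[
 \|\dd\pi(x)v\|\le|x|\Big(\sum_i\|\dd\pi(X_i)v\|^2\Big)^{1/2}
 \le|x|\,\la Lv,v\ra^{1/2}.
\]
This proves the inequality on the core $\cH^\infty$, and both of its sides are
continuous for the graph norm of $L$.
\end{proof}

The next result is \cite[Thm.~1.3]{DNSZ16}. Its authors trace the statement
that (iii) and (v) are equivalent back to Cartier \cite[Thm.~2.6]{Ca76}.

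\begin{thm}\label{thm:trace}
The following conditions on a continuous unitary representation $(\pi,\cH)$
of $G$ are equivalent:
\begin{itemize}
\item[\rm(i)] For some $m\in\N$, $\pi$ maps $C^m_c(G)$ continuously into $B_1(\cH)$.
\item[\rm(ii)] $\pi$ maps $C^\infty_c(G)$ continuously into $B_1(\cH)$.
\item[\rm(iii)] $\pi$ maps $C^\infty_c(G)$ into $B_1(\cH)$.
\item[\rm(iv)] $\pi$ maps $C^\infty_c(G)$ into $B_2(\cH)$.
\item[\rm(v)] $L^{-k}\in B_1(\cH)$ for some $k\in\N$.
\end{itemize}
\end{thm}

\begin{proof}
Each of (i), (ii), (iii) clearly implies the next condition.

(iv) $\Rightarrow$ (v): Let $\Omega\subseteq\g$ be a closed ball about $0$, of
positive radius at most $1/2$, such that $\exp$ is a diffeomorphism on a
neighborhood of $\Omega$. For $\varphi$ in the Fr\'echet space
$C^\infty_\Omega(\g)$ of smooth functions supported in $\Omega$, put
\[ T(\varphi):=\int_\g\varphi(x)\pi(\exp x)\,dx. \]
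Haar measure has a smooth positive density in exponential coordinates, so
$T(\varphi)\in\pi(C^\infty_c(G))\subseteq B_2(\cH)$. Since $T$ is continuous as
a map into $B(\cH)$, it has closed graph as a map into $B_2(\cH)$. The Closed
Graph Theorem gives $C>0$ and $d\in\N$ with
\[
 \|T(\varphi)\|_2\le C\max_{|\beta|\le d}\|\partial^\beta\varphi\|_\infty
 \quad\text{for}\quad\varphi\in C^\infty_\Omega(\g).
\]
Fix one such $\varphi\ge0$ with integral $1$. For $j\in\N$, let
$\varphi_j(x):=j^n\varphi(jx)$ and $T_j:=T(\varphi_j)$. Then
$\|T_j\|_2=O(j^{n+d})$.

Let $\cH_j\subseteq\cD(L)$ be the spectral subspace of $L$ for $[1,j^2]$, and
let $v\in\cH_j$ be a unit vector. As $\varphi_j$ is a probability density
supported in $\{|x|\le1/(2j)\}$, Lemma~\ref{lem:move} yields
$\|T_jv-v\|\le1/2$. Hence $1\le4\|T_jv\|^2$. Summing over an orthonormal basis
of $\cH_j$, we find
\[ \dim\cH_j\le4\|T_j\|_2^2=O(j^{2(n+d)}). \]
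Finally, $L\ge j^2$ on $\cH_{j+1}\ominus\cH_j$, so that, for $k:=n+d+1$,
\[ \tr L^{-k}\le\dim\cH_1+\sum_{j=1}^\infty j^{-2k}\dim\cH_{j+1}<\infty. \]

(v) $\Rightarrow$ (i): Let $\g$ act on functions by
$(xf)(g):=\frac{d}{dt}\big|_{t=0}f(\exp(-tx)g)$. Left invariance of $dg$ gives
$\pi\big(f(\exp(-tx)\,\cdot\,)\big)=\pi(\exp tx)\pi(f)$. Differentiating matrix
coefficients, we get
\[
 \la\pi(xf)v,w\ra=-\la\pi(f)v,\dd\pi(x)w\ra
 \quad\text{for}\quad f\in C^1_c(G),\ v\in\cH,\ w\in\cH^\infty.
\]
For $f\in C^2_c(G)$ it follows that
$\la\pi((\1-\Delta)f)v,w\ra=\la\pi(f)v,Lw\ra$. The adjoint of $L|_{\cH^\infty}$
is $L$, so this says that $\pi(f)=L^{-1}\pi((\1-\Delta)f)$. After $k$ steps we
obtain, for $f\in C^{2k}_c(G)$,
\[
 \|\pi(f)\|_1=\|L^{-k}\pi((\1-\Delta)^kf)\|_1
 \le\|L^{-k}\|_1\,\|(\1-\Delta)^kf\|_{L^1(G)}.
\]
Thus (i) holds with $m=2k$.
\end{proof}

\subsection*{Application to characters and smoothing operators}

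Two further results of \cite{DNSZ16} now follow as they do there.

\begin{cor}
If $\pi$ is trace class, then $f\mapsto\tr\pi(f)$ is a distribution of finite
order. Moreover, $\pi$ is trace class exactly when $B_1(\cH)$ contains every
smoothing operator.
\end{cor}

\begin{proof}
The first assertion follows from (i). If $S$ is smoothing, then $L^kS$ is
closed and everywhere defined, hence bounded, so (v) implies
$S=L^{-k}(L^kS)\in B_1(\cH)$. The converse holds because $\pi(f)$ is smoothing
for $f\in C^\infty_c(G)$ (G\aa rding).
\end{proof}

\section{Characterizing Schwartz operators}

Now let $G$ be a Lie group modeled on a locally convex space, and let $\pi$ be
\emph{smooth}, which means that $\cH^\infty$ is dense. As usual, a map $F$ is
$C^{r+1}$ if it is continuous, its directional derivatives exist, and they
define a $C^r$-map $\dd F$ on the tangent bundle. For $v\in\cH^\infty$, the maps
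\begin{equation}\label{eq:omega}
 \g^p\to\cH,\qquad(x_1,\dots,x_p)\mapsto\dd\pi(x_1)\cdots\dd\pi(x_p)v
\end{equation}
are continuous, being iterated left invariant derivatives of the orbit map
at~$\1$. We shall not need an exponential function.

\begin{prop}\label{prop:key}
Suppose that $S\in B(\cH)$ and $S^*$ are smoothing. For $a,b\in\cA$, the
operators $A:=a^\dagger aS$ and $B:=bb^\dagger S^*$ are bounded, and
\[ \|aSbv\|^2\le\|A\|\,\|B\|\,\|v\|^2\quad\text{for}\quad v\in\cH^\infty. \]
In particular, $S$ is a Schwartz operator.
\end{prop}

\begin{proof}
For $c\in\cA$, the operator $cS$ is defined on all of $\cH$. Its graph is closed
because $\la cSv,w\ra=\la v,S^*c^\dagger w\ra$ for $w\in\cH^\infty$. Hence $cS$
is bounded, and likewise so is $cS^*$.

The operator $Q:=b^\dagger S^*a^\dagger aSb$ maps $\cH^\infty$ into itself and
is symmetric, since $\la Qv,w\ra=\la aSbv,aSbw\ra$. Let $v\in\cH^\infty$ be a
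unit vector. Then $\|Q^mv\|^2=\la Q^{2m}v,v\ra\le\|Q^{2m}v\|$ for all $m$, and
therefore
\[
 \|aSbv\|^2\le\|Qv\|\le\|Q^mv\|^{1/m}\quad\text{for}\quad m=2,4,8,\dots
\]
Regrouping the factors gives $Q^mv=(b^\dagger S^*)A(BA)^{m-1}bv$. Thus
\[
 \|aSbv\|^2\le\big(\|b^\dagger S^*A\|\,\|bv\|\big)^{1/m}\,\|BA\|^{1-1/m},
\]
and $m\to\infty$ proves the inequality. It shows that the form
$\la Sbv,a^\dagger w\ra=\la aSbv,w\ra$ is bounded.
\end{proof}

The group $K:=G\times G$, with Lie algebra $\fk:=\g\times\g$, acts
isometrically on $B(\cH)$ by $\alpha(g,h)S:=\pi(g)S\pi(h)^{-1}$. For a Schwartz
operator $S$ and $z=(x,y)\in\fk$, define $\partial_zS\in B(\cH)$ by the bounded
form
\begin{equation}\label{eq:der}
 \la(\partial_zS)v,w\ra:=-\la Sv,\dd\pi(x)w\ra-\la S\,\dd\pi(y)v,w\ra,
 \qquad v,w\in\cH^\infty.
\end{equation}
Replacing $v,w$ by $bv,aw$ with $a,b\in\cA$, we see that $\partial_zS$ is again
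a Schwartz operator. We thus have $n$-linear maps
\[
 M_n^S\colon\fk^n\to B(\cH),\qquad
 M^S_n(z_1,\dots,z_n):=\partial_{z_1}\cdots\partial_{z_n}S,\qquad M_0^S:=S.
\]
Let $\cS_c$ be the space of Schwartz operators $S$ for which every $M_n^S$ is
continuous or, equivalently by multilinearity, bounded on some
$0$-neighborhood. This space is invariant under each $\partial_z$, because
$M_n^{\partial_zS}=M^S_{n+1}(\,\cdot\,,z)$.

\begin{lem}\label{lem:baire}
If $\g$ is a Fr\'echet space, then every Schwartz operator $S$ lies in $\cS_c$.
\end{lem}

\begin{proof}
By \eqref{eq:omega} and \eqref{eq:der}, the function
$\la M_n^S(\,\cdot\,)v,w\ra$ is continuous for $v,w\in\cH^\infty$. As
$\cH^\infty$ is dense, the sets $\{\|M_n^S\|\le N\}$, $N\in\N$, are closed.
They cover $\fk^n$, so by Baire's Theorem one of them contains $u+V^n$ for some
$u\in\fk^n$ and some $0$-neighborhood $V\subseteq\fk$. The identity
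\[
 M^S_n(z_1,\dots,z_n)=\sum_{\varepsilon\in\{0,1\}^n}(-1)^{n-\sum_i\varepsilon_i}
 M^S_n(u_1+\varepsilon_1z_1,\dots,u_n+\varepsilon_nz_n)
\]
now shows that $\|M_n^S\|\le2^nN$ on $V^n$.
\end{proof}

\begin{lem}\label{lem:smooth}
For $S\in\cS_c$, the map $K\to B(\cH)$, $k\mapsto\alpha(k)S$, is smooth.
\end{lem}

\begin{proof}
Let $T\in\cS_c$, let $\gamma=(g,h)$ be a smooth curve in $K$, and write
$\gamma'(s)=\gamma(s)\cdot\xi(s)$ with $\xi(s)=(x(s),y(s))\in\fk$. For
$w\in\cH^\infty$ we have
$\frac{d}{ds}\pi(g(s))^{-1}w=-\dd\pi(x(s))\pi(g(s))^{-1}w$, and similarly
for~$h$. The product rule, applied to
$\la T\pi(h(s))^{-1}v,\pi(g(s))^{-1}w\ra$, shows that
\begin{equation}\label{eq:ftc}
 \alpha(\gamma(t))T-\alpha(\gamma(0))T
 =\int_0^t\alpha(\gamma(s))\,\partial_{\xi(s)}T\,ds
\end{equation}
holds for matrix coefficients between smooth vectors.

We first deduce continuity. Let $\psi\colon U\to K$ be the inverse of a chart,
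with $U\subseteq\fk$ a convex open $0$-neighborhood and $\psi(0)=\1$. The map
$\theta(p,u):=\psi(p)^{-1}\cdot\dd\psi(p)u$ from $U\times\fk$ to $\fk$ is
continuous and vanishes at $(0,0)$. For $\gamma(s)=\psi(su)$, formula
\eqref{eq:ftc} and the continuity of $M_1^T$ give
\[
 \|\alpha(\psi(u))T-T\|\le\sup_{0\le s\le1}\|M_1^T(\theta(su,u))\|\to0
 \quad\text{as}\quad u\to0.
\]
Since $\alpha$ is isometric, $(k,T)\mapsto\alpha(k)T$ is therefore continuous
on $K\times\cS_c$, where $\cS_c$ carries the operator norm. In particular the
integrand in \eqref{eq:ftc} is norm continuous. So \eqref{eq:ftc} holds as a
Riemann integral in $B(\cH)$ and may be differentiated in norm.

It follows that the maps
\[
 F_n\colon K\times\fk^n\to B(\cH),\qquad
 F_n(k,z):=\alpha(k)M_n^S(z),\qquad n\ge0,
\]
are continuous. By \eqref{eq:ftc} for $T=M_n^S(z)$ and by multilinearity, they
have the directional derivatives
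\[
 \dd F_n(k,z)(k\cdot z_0,u)
 =F_{n+1}(k,z_0,z)+\sum_{i=1}^nF_n(k,z_1,\dots,z_{i-1},u_i,z_{i+1},\dots,z_n),
\]
where $z_0\in\fk$ and $u\in\fk^n$. Hence, if all $F_n$ are $C^r$, then all
$F_n$ are $C^{r+1}$. By induction they are smooth, and $F_0$ is the map in
question.
\end{proof}

We can now prove \cite[Thm.~2.4]{DNSZ16}.

\begin{thm}\label{thm:schwartz}
Let $G$ be a Fr\'echet--Lie group with a smooth unitary representation
$(\pi,\cH)$. The following conditions on $S\in B(\cH)$ are equivalent:
\begin{itemize}
\item[\rm(i)] Both $S$ and $S^*$ map $\cH$ into $\cH^\infty$.
\item[\rm(ii)] $S$ is a Schwartz operator.
\item[\rm(iii)] The operator $\pi(g)S\pi(h)^{-1}$ depends smoothly on
$(g,h)\in G\times G$ for the norm topology.
\end{itemize}
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii): Apply Proposition~\ref{prop:key}.

(ii) $\Rightarrow$ (iii): Combine Lemmas~\ref{lem:baire} and~\ref{lem:smooth}.

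(iii) $\Rightarrow$ (i): For $v\in\cH$, the maps $T\mapsto Tv$ and
$T\mapsto T^*v$ are continuous and real linear on $B(\cH)$. So
$\pi(g)Sv=(\alpha(g,\1)S)v$ and $\pi(g)S^*v=(\alpha(\1,g)S)^*v$ are smooth
in~$g$.
\end{proof}

Completeness of $\g$ entered only through Lemma~\ref{lem:baire}. Under
condition (i) we can use the completeness of $\cH$ instead, which gives
\cite[Thm.~2.5]{DNSZ16}.

\begin{thm}\label{thm:metr}
Conditions {\rm(i)} and {\rm(iii)} of Theorem~{\rm\ref{thm:schwartz}} remain
equivalent if $\g$ is merely metrizable.
\end{thm}

\begin{proof}
The proof of (iii) $\Rightarrow$ (i) is unchanged. Assume (i), so that $S$ is
Schwartz by Proposition~\ref{prop:key}. By Lemma~\ref{lem:smooth} and
metrizability, it suffices to show that $M_n^S$ is bounded along any null
sequence in $\fk^n$. On $\cH^\infty$, the operator $M_n^S(z)$ is a sum of $2^n$
terms $\pm a(z)Sb(z)$, where $z_i=(x_i,y_i)$, $a(z)$ is a product of some of
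the $\dd\pi(x_i)$, and $b(z)$ is a product of some of the $\dd\pi(y_i)$. For
each $v\in\cH$, the vectors $a(z)^\dagger a(z)Sv$ and $b(z)b(z)^\dagger S^*v$
depend continuously on $z$ by \eqref{eq:omega}, so they are bounded along the
sequence. By the Uniform Boundedness Principle, so are
$\|a(z)^\dagger a(z)S\|$ and $\|b(z)b(z)^\dagger S^*\|$.
Proposition~\ref{prop:key} then bounds $\|a(z)Sb(z)\|$.
\end{proof}

\section{Relation to the literature}\label{sec:lit}

The three theorems above are due to van Dijk, Neeb, Salmasian and Zellner, and
theirs are the only earlier proofs in this generality that we know of.

\subsection*{Trace class representations}

In \cite{DNSZ16}, the passage from (iv) to (v) goes through (iii) and (ii).
The Dixmier--Malliavin Theorem is applied in each of the first two steps. The
third uses a parametrix, namely compactly supported $C^m$-functions
$\beta,\gamma$ with $(\1-\Delta)^k\beta=\delta_{\1}+\gamma$. The eigenvalue
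count replaces all three steps, because it needs only an operator that is
bounded below on $\cH_j$ rather than an exact formula for $L^{-k}$.

Estimating a dimension by a Hilbert--Schmidt norm in this way is a familiar
device for proving upper bounds of Weyl type. The continuity of
$f\mapsto\|\pi(f)\|_2$ for trace class representations was observed by Deitmar
and van Dijk \cite[Prop.~1.4]{DD16}. Our proof of (v) $\Rightarrow$ (i) uses
the same factorization as \cite{DNSZ16}.

\subsection*{Schwartz operators}

Schwartz operators go back to Howe \cite{Ho77}. For the Schr\"odinger
representation, their description by ranges is due to Keyl, Kiukas and Werner
\cite[Thm.~3.12]{KKW15}. In \cite[Prop.~2.2]{DNSZ16}, the boundedness of $aSb$
is reduced to the case $a=\dd\pi(x)^n$, $b=\dd\pi(y)^m$. An estimate similar to
ours is then derived from an interpolation theorem, applied to the selfadjoint
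closures of $\1+a^\dagger a$ and $\1+bb^\dagger$.

The squaring argument that we use instead is the classical one for
symmetrizable operators, associated with Krein, Reid \cite{Re51} and Lax
\cite{La54}; see \cite{Ki88} for Halmos' version and its extensions.
Proposition~\ref{prop:key} uses nothing about $\cA$ except that it is a
$*$-algebra of operators on a dense invariant domain. Bounded operators which,
with their adjoints, map into such a domain have long been studied
(cf.\ \cite[Ch.~3]{Sch90}), and we claim no novelty for the statement of that
proposition.

Lemmas~\ref{lem:baire} and~\ref{lem:smooth} borrow the strategy of
\cite[\S1]{NSZ17}: a category argument, integration along curves against smooth
matrix coefficients, and induction on the order of differentiability. The
criteria there start from derivatives along one-parameter groups that are
already known to exist in norm, and \cite{DNSZ16} obtains these from the
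one-sided theory of smoothing operators in \cite[\S2]{NSZ17}. Defining
$\partial_zS$ by the form \eqref{eq:der} makes this preparation unnecessary and
treats both sides at once.

\end{document}
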